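\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{con}[thm]{Condition}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Esb}{\mathbb{E}^{sb}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A martingale approach to annealed spin models]{A martingale approach to spin models on annealed generalized random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider spins with a bounded pair interaction on a generalized random graph, annealed over the graph. Dommers, K\"ulske and Schriever obtained a variational formula for the pressure of this model from large deviation theory.

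We give a short proof of their formula which rests on Jensen's inequality and the variance of one martingale. It needs no topology on the spin space, no continuity of the interaction and no truncation of the weights, of which only the first moment has to converge.

We also give a short proof of their classification of critical exponents for rank-$2$ kernels. Both exponents, the logarithmic corrections and the continuity of the transition follow from a single two-sided estimate.
\end{abstract}

\maketitle

\section{Introduction}

Spin systems on random graphs are a testing ground for the question of how the degrees in a network affect collective behavior. For the Ising model the effect is well understood. The quenched pressure was computed in~\cite{DemMon10}, and in~\cite{DomGiaHof14} the critical exponents were shown to leave their mean-field values when the degree distribution has a heavy tail.

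In a {\em generalized random graph} the degrees are steered by deterministic vertex weights, and {\em annealing} means that the Boltzmann factor is averaged over the graph before it is normalized. The annealed Ising model was solved in~\cite{GiaGibHofPri16,DomGiaGibHofPri16}, and the annealed Potts model more recently in~\cite{GiaGibHofJanMai25}. In both cases the pressure is a supremum over finitely many real parameters.

The general case is due to Dommers, K\"ulske and Schriever~\cite{DomKulSch17}, who allow spins in a compact Polish space and any bounded pair potential. Their two main results are a variational formula for the pressure and a classification of the critical exponents for kernels of rank $2$. In this note we give simpler proofs of both. No result of~\cite{DomKulSch17} is used.

\subsection{Results}
We describe the two parts in turn, together with the work on which they build.

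\subsubsection{Variational formula, mean-field equation}

Theorem~\ref{thm:pressure} is the variational formula \cite[Theorem~3.3 and Corollary~3.4]{DomKulSch17}. The original proof applies the abstract G\"artner--Ellis theorem on the dual of a space of continuous functions and identifies the rate function by duality. It then invokes Varadhan's lemma for truncated weights, and removes the truncation from the partition function and from the variational problem.

Our proof has three steps, all at finite volume. The average over the graph is an explicit product, which gives a model on the complete graph (Proposition~\ref{pro:annealing}). We reveal the spins of this model one at a time and replace each by its conditional law given the earlier ones. The entropy then splits exactly into single-site terms, and the error in the energy is a martingale of small variance (Proposition~\ref{pro:meanfield}). Finally, a coupling replaces the empirical weight distribution by its limit.

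The result holds on any measurable spin space. It includes discontinuous potentials, to which Varadhan's lemma in the weak topology does not apply directly, and weights of infinite variance. It also restores an additive constant which is omitted in~\cite{DomKulSch17}, see Remark~\ref{rk:constant}. In Theorem~\ref{thm:MF} we show that maximizers exist and solve the mean-field equation, which recovers \cite[Theorems~4.1 and~4.3]{DomKulSch17}.

The idea of combining the chain rule for entropy with a martingale that compares spins with their conditional laws is taken from the weak convergence method of Dupuis and Ellis~\cite{DupEll97}. That method was applied to pair interactions in~\cite{DupLasRam20}, and a related martingale appears in the analysis of greedy algorithms for dense max-cut~\cite{MatSch08}. In the weak convergence method the martingale serves to identify limit points, which calls for tightness and semicontinuity. Our observation is that these can be dispensed with here: the conditional laws have bounded densities, so a variance bound at each fixed spin value can simply be integrated.

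There are other routes to formulas of this kind. One goes through large deviation principles for $U$-statistics~\cite{EicSch02,LiuWu20,BhaDebMuk22}. Another goes through general error bounds for the mean-field approximation~\cite{BasMuk17,JaiKoeRis19,Eld20,Aug21}, a family to which Proposition~\ref{pro:meanfield} belongs. The closest of these to our argument is that of Jain, Koehler and Risteski~\cite{JaiKoeRis19}. They treat finite spin spaces by conditioning on a random set of spins, and rely on the correlation rounding theorem and Pinsker's inequality. Conditioning on all earlier spins makes both tools unnecessary.

\subsubsection{Rank-$2$ kernels, critical exponents}

Theorem~\ref{thm:exponents} is the classification \cite[Theorem~5.6]{DomKulSch17}. As in~\cite{DomGiaHof14,DomGiaGibHofPri16,DomKulSch17}, we start by subtracting the linear part from the mean-field equation. In~\cite{DomKulSch17} the transition is first shown to be continuous, and the remainder is then bounded from above and from below by separate Taylor estimates. We note instead that the remainder is comparable to $t\min\{1,t\}^{k-2}$ on the whole half-line. This gives one approximate equation of state, \eqref{eq:state}, from which all cases are read off.

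\section{Averaging over the graph}

\subsection{Model and assumptions}

Give the vertices $i\in[N]=\{1,\dots,N\}$ weights $w_i>0$, which may depend on $N$, and put
\begin{equation}
l_N=\sum_{i\in[N]} w_i,\qquad x_{ij}=\frac{w_iw_j}{l_N},\qquad\text{so that}\quad \sum_{i\in[N]}x_{ij}=w_j .
\end{equation}
Under the law $Q_N^w$ of the {\em generalized random graph}, the pairs $i<j$ belong to the edge set $E_N$ independently, with probabilities $x_{ij}/(1+x_{ij})$. Let $J_N$ be a uniformly chosen vertex and $W_N=w_{J_N}$.

\begin{con}\label{con:weight}
$W_N$ converges in distribution to a random variable $W$ with law $P$, and $\E[W_N]\to\E[W]\in(0,\infty)$.
\end{con}

In~\cite{DomKulSch17} it is assumed in addition that the second moments converge, or that moments of order greater than one stay bounded. Either assumption implies that the means converge.

We realize all weight variables on one probability space. Label the vertices in order of increasing weight, let $u$ be uniform on $(0,1)$, let $J_N=\lceil Nu\rceil$, and let $W$ be the $u$-quantile of $P$. Then $W_N\to W$ almost surely, and by Scheff\'e's lemma
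\begin{equation}\label{eq:L1}
\E|W_N-W|\to0 .
\end{equation}
We write $\Esb[f(W)]=\E[Wf(W)]/\E[W]$ for the size-biased expectation.

The spins take values in an arbitrary probability space $(E,\al)$. The potential $\Phi:E\times E\to\R$ is bounded and measurable, and it is symmetric because edges are unoriented. We set
\begin{equation}
K=e^{\Phi},\qquad \kappa=e^{\|\Phi\|_\infty},\qquad\text{so that}\quad 0\le K\le\kappa,\quad\kappa\ge1 .
\end{equation}
A measure in an argument of $K$ is integrated out; for instance $K(s,\rho)=\int K(s,s')\rho(ds')$. Relative entropy is denoted by $S(\cdot\,|\,\cdot)$. The {\em annealed pressure} is
\begin{equation}
\psi_N=\frac1N\log Q_N^w\al^N\Bigl(e^{\sum_{(i,j)\in E_N}\Phi(\s_i,\s_j)}\Bigr).
\end{equation}

\subsection{Reduction to the complete graph}

The error terms in the first two steps are controlled by
\begin{equation}
\ep_N=\frac{1}{l_N}\Bigl(\sum_{i\in[N]} w_i^2\Bigr)^{1/2},\qquad
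\Delta_N=\sum_{j\in[N]} w_j\min\{1,\ep_Ne^{\kappa w_j}\}.
\end{equation}

\begin{lem}\label{lem:small}
Under Condition~\ref{con:weight}, both $\sum_i x_{ii}$ and $\Delta_N$ are $o(N)$.
\end{lem}

\begin{proof}
By~\eqref{eq:L1} the $W_N$ are uniformly integrable, so $\max_iw_i=o(N)$. Hence $\ep_N^2\le\max_iw_i/l_N\to0$ and $\sum_ix_{ii}=l_N\ep_N^2=o(N)$. By dominated convergence,
\[
\Delta_N/N\le\E|W_N-W|+\E\bigl[W\min\{1,\ep_Ne^{\kappa W_N}\}\bigr]\to0 . \qedhere
\]
\end{proof}

Define the Hamiltonian and partition function on the complete graph by
\begin{equation}
H(\s)=\sum_{i<j}x_{ij}K(\s_i,\s_j),\qquad Z_N=\al^N(e^H).
\end{equation}

\begin{pro}\label{pro:annealing}
Under Condition~\ref{con:weight}, $\psi_N=\frac1N\log Z_N-\frac12\E[W]+o(1)$.
\end{pro}

\begin{proof}
The edges are independent, so
\begin{equation}
Q_N^w\Bigl(e^{\sum_{(i,j)\in E_N}\Phi(\s_i,\s_j)}\Bigr)=\prod_{i<j}\frac{1+x_{ij}K(\s_i,\s_j)}{1+x_{ij}} .
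\end{equation}
We have $0\le y-\log(1+y)\le y\min\{1,y\}$ for $y\ge0$, and $\kappa x_{ij}\le\ep_N\kappa w_j\le\ep_Ne^{\kappa w_j}$. The logarithm of the $(i,j)$ factor therefore differs from $x_{ij}(K(\s_i,\s_j)-1)$ by at most $\kappa x_{ij}\min\{1,\ep_Ne^{\kappa w_j}\}$. These errors add up to at most $\kappa\Delta_N$, for every $\s$. It remains to note that $\sum_{i<j}x_{ij}=\frac12(l_N-\sum_ix_{ii})=\frac N2\E[W]+o(N)$.
\end{proof}

\section{Variational formula via a martingale}

\subsection{Mean-field bound in finite volume}

For probability measures $\rho_1,\dots,\rho_N$ on $E$ with finite entropy relative to $\al$, let
\begin{equation}
F_N(\rho_1,\dots,\rho_N)=\sum_{i<j}x_{ij}K(\rho_i,\rho_j)-\sum_jS(\rho_j|\al).
\end{equation}

\begin{pro}\label{pro:meanfield}
For every $N$,
\begin{equation}
\sup F_N\le\log Z_N\le\sup F_N+\kappa\Delta_N .
\end{equation}
\end{pro}

\begin{proof}
The lower bound is Jensen's inequality: if $\rho=\rho_1\otimes\dots\otimes\rho_N$ has density $f$ with respect to $\al^N$, then $\log Z_N\ge\log\rho(e^H/f)\ge\rho(H-\log f)=F_N(\rho_1,\dots,\rho_N)$.

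For the upper bound let $\mu=e^H\al^N/Z_N$ be the Gibbs measure, and let $\rho_j$ be the conditional law of $\s_j$ given $\s_1,\dots,\s_{j-1}$ under $\mu$. Explicitly,
\begin{equation}
\frac{d\rho_j}{d\al}(\s_j)=\frac{\int e^{H(\s)}\,\al(d\s_{j+1})\cdots\al(d\s_N)}{\int e^{H(\s)}\,\al(d\s_{j})\cdots\al(d\s_N)}\le e^{\kappa w_j},
\end{equation}
where the inequality holds because changing $\s_j$ changes $H$ by at most $\kappa w_j$. The product of these densities is $e^H/Z_N$, so
\begin{equation}
\log Z_N=\sum_j\Bigl(\sum_{i<j}x_{ij}K(\s_i,\s_j)-\log\frac{d\rho_j}{d\al}(\s_j)\Bigr).
\end{equation}
Take the $\mu$-expectation, conditioning the $j$-th term on $\s_1,\dots,\s_{j-1}$. This gives
\begin{equation}\label{eq:identity}
\begin{split}
\log Z_N&=\mu\Bigl(\sum_{i<j}x_{ij}K(\s_i,\rho_j)-\sum_jS(\rho_j|\al)\Bigr)\\
&=\mu\bigl(F_N(\rho_1,\dots,\rho_N)\bigr)+\sum_jw_j\,\mu\bigl(\rho_j(M_j)\bigr),
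\end{split}
\end{equation}
where
\begin{equation}
M_j(s)=\frac1{l_N}\sum_{i<j}w_i\bigl(K(\s_i,s)-K(\rho_i,s)\bigr).
\end{equation}
The first term on the last line of~\eqref{eq:identity} is at most $\sup F_N$. For fixed $s\in E$, the differences $K(\s_i,s)-K(\rho_i,s)$ are martingale differences under $\mu$, bounded by $\kappa$. They are therefore orthogonal, and $\mu(M_j(s)^2)\le\kappa^2\ep_N^2$. By the bound on the density and Fubini's theorem,
\begin{equation}
\mu\bigl(\rho_j(M_j)\bigr)\le e^{\kappa w_j}\int\al(ds)\,\mu\bigl(|M_j(s)|\bigr)\le\kappa\,\ep_Ne^{\kappa w_j}.
\end{equation}
Since also $|M_j|\le\kappa$, the last sum in~\eqref{eq:identity} is at most $\kappa\Delta_N$.
\end{proof}

\subsection{Thermodynamic limit}

Let $\M_P$ be the set of probability measures $\nu(d\s,dw)=\nu^w(d\s)P(dw)$ on $E\times[0,\infty)$ for which $S(\nu|\al\otimes P)=\int P(dw)S(\nu^w|\al)$ is finite. Following~\cite{DomKulSch17}, define
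\begin{equation}
U(\s,\s',w,w')=\frac{ww'}{2\E[W]}K(\s,\s'),\qquad
F(\nu)=\nu\otimes\nu(U)-\int P(dw)S(\nu^w|\al),
\end{equation}
and $L_N=\frac1N\sum_i\delta_{(\s_i,w_i)}$. Note that $0\le\nu\otimes\nu(U)\le\frac\kappa2\E[W]$. Measures of infinite entropy would give $F=-\infty$, so excluding them does not change the supremum of $F$.

\begin{thm}\label{thm:pressure}
Let Condition~\ref{con:weight} hold and let $\Phi$ be bounded and measurable. Then
\begin{equation}\label{eq:expint}
\lim_{N\to\infty}\frac1N\log\al^N\bigl(e^{N\,L_N\otimes L_N(U)}\bigr)=\sup_{\nu\in\M_P}F(\nu)<\infty ,
\end{equation}
and the annealed pressure converges to
\begin{equation}\label{eq:pressure}
\psi=\sup_{\nu\in\M_P}F(\nu)-\tfrac12\E[W].
\end{equation}
\end{thm}

\begin{proof}
Uniformly in $\s$ we have
\[
N\,L_N\otimes L_N(U)=\frac{\E[W_N]}{\E[W]}\Bigl(H(\s)+\frac12\sum_ix_{ii}K(\s_i,\s_i)\Bigr)=H(\s)+o(N).
\]
By Lemma~\ref{lem:small} and Propositions~\ref{pro:annealing} and~\ref{pro:meanfield}, both claims follow once we show that $\frac1N\sup F_N\to\sup F$.

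Write $J=J_N$ and let $(J',W')$ be an independent copy of $(J,W)$. By~\eqref{eq:L1},
\begin{equation}
\eta_N:=\frac\kappa2\,\E\Bigl|\frac{w_Jw_{J'}}{\E[W_N]}-\frac{WW'}{\E[W]}\Bigr|\to0 .
\end{equation}
The two functionals can be written as
\begin{align}
\frac1NF_N(\rho_1,\dots,\rho_N)&=\E\Bigl[\frac{w_Jw_{J'}}{2\E[W_N]}K(\rho_J,\rho_{J'})\Bigr]-\E\bigl[S(\rho_J|\al)\bigr]+o(1),\label{eq:FN}\\
F(\nu)&=\E\Bigl[\frac{WW'}{2\E[W]}K(\nu^W,\nu^{W'})\Bigr]-\E\bigl[S(\nu^W|\al)\bigr].\label{eq:F}
\end{align}
The $o(1)$ comes from the diagonal terms and is uniform in $\rho_1,\dots,\rho_N$.

Given $\rho_1,\dots,\rho_N$, put $\nu^w=\E[\rho_J\,|\,W=w]$. By convexity, $\E[S(\nu^W|\al)]\le\E[S(\rho_J|\al)]$. By bilinearity, we may replace $K(\nu^W,\nu^{W'})$ by $K(\rho_J,\rho_{J'})$ in~\eqref{eq:F}, after which the two energy terms differ by at most $\eta_N$. Hence $\sup F\ge\frac1N\sup F_N-o(1)$.

Given $\nu$, put $\rho_j=\E[\nu^W\,|\,J=j]$. Now $\E[S(\rho_J|\al)]\le\E[S(\nu^W|\al)]$, and we may replace $K(\rho_J,\rho_{J'})$ by $K(\nu^W,\nu^{W'})$ in~\eqref{eq:FN}. Hence $\frac1N\sup F_N\ge\sup F-o(1)$.
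\end{proof}

\begin{rk}\label{rk:constant}
Equation~\eqref{eq:expint} is \cite[Theorem~3.3]{DomKulSch17}. It remains true for non-symmetric $\Phi$, since neither side changes when $K$ is symmetrized. Equation~\eqref{eq:pressure} is \cite[Corollary~3.4]{DomKulSch17}, except for the term $-\frac12\E[W]$, which comes from a spin-independent factor that is dropped in \cite[Proposition~2.4]{DomKulSch17}. The term is needed, because $\Phi=0$ gives $\psi=0$ and $\sup F=\frac12\E[W]$. It has no effect on the maximizers or on the critical behavior.
\end{rk}

\section{Mean-field equation for the maximizers}

For a bounded measurable function $V$ on $E$ and for $\nu\in\M_P$, define
\begin{equation}
\nu^{w,V}(d\s)=\frac{e^{wV(\s)}\al(d\s)}{\al(e^{wV})},\qquad
V_\nu(s)=\Esb\bigl[K(s,\nu^W)\bigr].
\end{equation}
Let $\nu^V\in\M_P$ be the measure $\nu^{w,V}(d\s)P(dw)$, and let $T(V)=V_{\nu^V}$. Directly from the definitions, for $\nu,\nu'\in\M_P$,
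\begin{gather}
\nu\otimes\nu'(U)=\tfrac12\,\nu'(wV_\nu),\label{eq:energy}\\
\nu(wV)-S(\nu|\al\otimes P)=\E\bigl[\log\al(e^{WV})\bigr]-S(\nu|\nu^V).\label{eq:gibbs}
\end{gather}

We use two textbook facts about $L^1$ of a probability space. A uniformly integrable sequence has a weakly convergent subsequence (Dunford--Pettis, see \cite[Section~4.7]{Bog07}). A convex functional that is lower semicontinuous in norm is weakly lower semicontinuous (Mazur).

\begin{thm}\label{thm:MF}
The functional $F$ attains its supremum. Every maximizer is of the form $\nu^V$ with $V=T(V)$, and
\begin{equation}\label{eq:dual}
\psi+\tfrac12\E[W]=\max_{V:\,V=T(V)}\Bigl(\E\bigl[\log\al(e^{WV})\bigr]-\tfrac12\E[W]\,\Esb\bigl[\nu^{W,V}(V)\bigr]\Bigr).
\end{equation}
\end{thm}

\begin{proof}
Let $\nu_n=f_n\cdot(\al\otimes P)$ be a maximizing sequence. Its entropies are bounded, so the $f_n$ are uniformly integrable, and we may assume that $f_n\to f$ weakly. The entropy is convex, and it is lower semicontinuous in norm by Fatou's lemma. Hence $\nu=f\cdot(\al\otimes P)$ belongs to $\M_P$ and has entropy at most $\liminf_nS(\nu_n|\al\otimes P)$.

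All these measures have the same integrable $w$-marginal $P$. So the functions $wf_n$ are also uniformly integrable, and they converge weakly to $wf$. Testing against $K(s,\cdot)$ shows that $V_{\nu_n}\to V_\nu$ pointwise and boundedly. Therefore
\[
\nu_n(wV_{\nu_n})=\nu_n(wV_\nu)+\nu_n\bigl(w(V_{\nu_n}-V_\nu)\bigr)\to\nu(wV_\nu),
\]
where the second term vanishes by uniform integrability. By~\eqref{eq:energy}, $\nu$ is a maximizer.

Now let $\nu$ be any maximizer, let $V=V_\nu$, and let $\nu_t=(1-t)\nu+t\nu^V$ for $0<t<1$. By~\eqref{eq:energy}, the energy of $\nu_t$ is $\nu\otimes\nu(U)+t(\nu^V-\nu)(wV)+O(t^2)$. Convexity of the entropy and~\eqref{eq:gibbs}, applied to $\nu$ and to $\nu^V$, give
\begin{equation}
0\ge F(\nu_t)-F(\nu)\ge t\,S(\nu|\nu^V)-O(t^2).
\end{equation}
Thus $\nu=\nu^V$, and so $V=T(V)$. Finally, for every fixed point $V$ of $T$, \eqref{eq:energy} and~\eqref{eq:gibbs} show that $F(\nu^V)$ equals the expression in parentheses in~\eqref{eq:dual}.
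\end{proof}

\section{Critical exponents of rank-$2$ kernels}

\subsection{The order parameter}

Let $g$ be a bounded function whose law under a probability measure $\al_0$ on $E$ is symmetric. This includes the setting of~\cite{DomKulSch17}, where $E=[-1,1]$, $\al_0$ is even and $g$ is odd. For $\theta>0$ and $h\ge0$ consider
\begin{equation}
K(\s,\s')=c+\theta g(\s)g(\s'),\qquad \al(d\s)=\frac{e^{hg(\s)}\al_0(d\s)}{\al_0(e^{hg})},
\end{equation}
with $c$ so large that $\inf K>0$. The function $\Lambda(t)=\log\al_0(e^{tg})$ is even, convex and real analytic, and $\Lambda'$ is bounded. We assume throughout that $\E[W^2]<\infty$ and
\begin{equation}\label{eq:concave}
\Lambda'''(t)<0\qquad\text{for all }t>0 .
\end{equation}
In particular $g$ is not almost surely constant, so $\Lambda$ is strictly convex. Put
\begin{equation}
a=\Lambda''(0)=\al_0(g^2),\qquad 1/\theta_c=a\,\Esb[W].
\end{equation}
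Since $T(V)=c+\theta g\,\Esb[\nu^{W,V}(g)]$, the fixed points of $T$ are the functions $V=c+mg$ with
\begin{equation}\label{eq:m}
m/\theta=\varphi(m):=\Esb\bigl[\Lambda'(Wm+h)\bigr].
\end{equation}

\begin{lem}\label{lem:mplus}
If $h>0$ or $\theta>\theta_c$, then~\eqref{eq:m} has exactly one positive solution $m^+=m^+(\theta,h)$. Otherwise it has none, and we put $m^+=0$. In both cases $V=c+m^+g$ attains the maximum in~\eqref{eq:dual}.
\end{lem}

\begin{proof}
On $[0,\infty)$ the function $\varphi$ is bounded, continuous and strictly concave, and $\varphi(0)=\Lambda'(h)\ge0$. So $\varphi(m)/m$ decreases strictly to $0$, starting from $\infty$ if $h>0$ and from $1/\theta_c$ if $h=0$. This proves the first two claims.

At a fixed point $V=c+mg$, the expression in~\eqref{eq:dual} equals $\frac c2\E[W]-\Lambda(h)+\chi(m)$, where
\[
\chi(m)=\E\bigl[\Lambda(Wm+h)\bigr]-\frac{\E[W]}{2\theta}m^2,\qquad \chi'(m)=\E[W]\bigl(\varphi(m)-m/\theta\bigr).
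\]
Hence $m^+$ maximizes $\chi$ on $[0,\infty)$. Moreover $\chi(-m)\le\chi(m)$ for $m\ge0$, because $\Lambda$ is even and increases on $[0,\infty)$.
\end{proof}

\subsection{Equation of state}

We write $A\asymp B$ if $C^{-1}B\le A\le CB$ for some constant $C$, in the indicated range or limit. The critical exponents $\boldsymbol\beta$ and $\boldsymbol\delta$ are defined by
\begin{equation}
m^+(\theta,0)\asymp(\theta-\theta_c)^{\boldsymbol\beta}\quad(\theta\searrow\theta_c),\qquad
m^+(\theta_c,h)\asymp h^{1/\boldsymbol\delta}\quad(h\searrow0).
\end{equation}

\begin{thm}\label{thm:exponents}
Assume~\eqref{eq:concave}, and let $k$ be the least integer with $\Lambda^{(k)}(0)<0$. Suppose that either $\E[W^k]<\infty$, or $\Prob(W>w)\asymp w^{1-\tau}$ as $w\to\infty$ for some $\tau\in(3,k+1]$. Then the exponents are as follows:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc}
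 & $\boldsymbol\beta$ & $\boldsymbol\delta$\\
\hline
$\E[W^k]<\infty$ & $1/(k-2)$ & $k-1$\\
$3<\tau<k+1$ & $1/(\tau-3)$ & $\tau-2$
\end{tabular}
\end{center}
If $\tau=k+1$, then in the same two limits
\begin{equation}\label{eq:logs}
m^+(\theta,0)\asymp\Bigl(\frac{\theta-\theta_c}{\log(1/(\theta-\theta_c))}\Bigr)^{1/(k-2)},\qquad
m^+(\theta_c,h)\asymp\Bigl(\frac{h}{\log(1/h)}\Bigr)^{1/(k-1)} .
\end{equation}
\end{thm}

\begin{proof}
Let $D(t)=at-\Lambda'(t)$. Since $D(0)=D'(0)=0$ and $D''=-\Lambda'''$, the function $D$ is positive on $(0,\infty)$. It is odd and analytic, so its first non-zero Taylor coefficient at $0$ is positive and of odd order at least $3$. Hence $k$ exists, $k\ge4$, and this order is $k-1$. Also $D(t)/t\to a$ as $t\to\infty$. By continuity,
\begin{equation}
D(t)\asymp d(t):=t\min\{1,t\}^{k-2}\qquad\text{for all }t\ge0 .
\end{equation}
The function $d$ is increasing and $d(2t)\le2^{k-1}d(t)$, so $d(s+t)\asymp d(s)+d(t)$ for all $s,t\ge0$. Substituting $\Lambda'(t)=at-D(t)$ into~\eqref{eq:m} gives
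\begin{equation}
\Bigl(\frac1{\theta_c}-\frac1\theta\Bigr)m^++ah=\Esb\bigl[D(Wm^++h)\bigr]\asymp m^+G(m^+)+d(h),
\end{equation}
where $G(m)=\E[W^2\min\{1,Wm\}^{k-2}]$. As $d(h)=o(h)$, this term can be absorbed into the left-hand side. We obtain the equation of state
\begin{equation}\label{eq:state}
(\theta-\theta_c)\,m^++h\asymp m^+G(m^+),
\end{equation}
uniformly for $\theta_c\le\theta\le2\theta_c$ and small $h\ge0$. Thus $G(m^+)\asymp\theta-\theta_c$ in the first limit and $m^+G(m^+)\asymp h$ in the second. Since $G$ is positive and non-decreasing on $(0,\infty)$, it follows that $m^+\to0$ in both.

It remains to estimate $G(m)$ as $m\searrow0$. If $\E[W^k]<\infty$, then $G(m)/m^{k-2}\to\E[W^k]$ by monotone convergence. In the power-law case we integrate by parts, using that the $w$-derivative of $w^2\min\{1,wm\}^{k-2}$ lies between $2$ and $k$ times $w\min\{1,wm\}^{k-2}$:
\begin{equation}
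\begin{split}
G(m)&\asymp\int_0^\infty w\min\{1,wm\}^{k-2}\,\Prob(W>w)\,dw\\
&\asymp m^{k-2}\Bigl(1+\int_1^{1/m}w^{k-\tau}dw\Bigr)+\int_{1/m}^\infty w^{2-\tau}dw .
\end{split}
\end{equation}
Altogether,
\begin{equation}
G(m)\asymp\begin{cases}m^{k-2}&\text{if }\E[W^k]<\infty,\\ m^{\tau-3}&\text{if }3<\tau<k+1,\\ m^{k-2}\log(1/m)&\text{if }\tau=k+1.\end{cases}
\end{equation}
The first two cases give the table. In the third, $m^p\log(1/m)\asymp y$ with $m\to0$ implies $\log(1/m)\asymp\log(1/y)$, and hence $m\asymp(y/\log(1/y))^{1/p}$. Taking $(p,y)=(k-2,\theta-\theta_c)$ and $(p,y)=(k-1,h)$ gives~\eqref{eq:logs}.
\end{proof}

\end{document}
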